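# On exact minimax regret in continuum-armed bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret, including its leading constant, for the noisy optimisation of an unknown function at high confidence. For a ball of the Matérn reproducing kernel Hilbert space, with arbitrary smoothness $\nu$ and dimension $d$, the smallest cumulative regret that can be guaranteed over $T$ rounds with probability $1-\delta$ is equivalent to $\kappa T(2\sigma^2\log(1/\delta)/T)^{\nu/(2\nu+d)}$, with $\kappa$ explicit. For $B$-Lipschitz functions on the unit interval it is equivalent to $(3B\sigma^2T^2\log(1/\delta))^{1/3}$. We also obtain the exact simple regret over Matérn balls, and over Hölder balls of order at most one in every dimension. The results only require that $\delta\to0$, however slowly, and that $\log(1/\delta)=o(T)$. They follow from a lower bound in terms of a modulus of continuity and from a generic upper bound, which reduces the sequential problem to a deterministic design inequality on a small cube.

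## 1. Introduction

### 1.1. Setting

Let $\mathcal X=[0,1]^d$ and let $\mathcal F$ be a known class of continuous functions on $\mathcal X$. At time $t=1,\dots,T$, a possibly randomised strategy chooses $X_t\in\mathcal X$ from the past data and observes
$$Y_t=f(X_t)+\sigma\xi_t,$$
where $f\in\mathcal F$ is unknown and the $\xi_t$ are independent standard normal. At the end it recommends a point $\widehat X$. With $f^*=\max_{\mathcal X}f$, the cumulative and the simple regret are
$$R_T=\sum_{t=1}^T\big(f^*-f(X_t)\big),\qquad r_T=f^*-f(\widehat X).$$
The minimax cumulative regret at confidence $1-\delta$ is
$$\mathcal R(T,\delta,\mathcal F)=\inf\Big\{r:\ \sup_{f\in\mathcal F}P_f(R_T>r)\le\delta\ \text{ for some strategy}\Big\},$$
and $\mathcal S(T,\delta,\mathcal F)$ is defined in the same way from $r_T$.

The two standard examples are the Lipschitz bandit of Agrawal [2] and Kleinberg [15], and the kernel bandit of Srinivas et al. [26] with a Matérn kernel, which is the usual frequentist model for Bayesian optimisation. In both, the exponent of $T$ is known. The best upper and lower bounds still differ by unspecified constants, and for Matérn smoothness $\nu\ge2$ by a logarithmic factor [8, 20]. In nonparametric estimation, by contrast, exact constants have long been available through the work of Pinsker [22], Korostelev [17] and Donoho [9]. This raises two questions.

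(I) Does the minimax regret of these bandit problems have an exact asymptotic equivalent, and what is it?

(II) A strategy with small cumulative regret pays for its exploration. Does this make $\mathcal R/T$ larger than $\mathcal S$?

### 1.2. Main results

Put $\lambda=\log(1/\delta)$ and, for a class of smoothness $\nu$,
$$v=\frac{2\sigma^2\lambda}{T},\qquad h=v^{1/(2\nu+d)},\qquad u=h^\nu,\qquad\text{so that}\quad v=u^2h^d. \tag{1.1}$$
The class and $\sigma$ are fixed. Unless stated otherwise, limits are taken along an arbitrary sequence of pairs $(T,\delta)$ such that
$$\delta\to0\qquad\text{and}\qquad v\to0. \tag{1.2}$$

Section 2 bounds the tail of the regret from below in terms of the smallest $L^2$ norm of a bump of given height. Section 3 states that this bound is attained:
$$\mathcal R(T,\delta,\mathcal F)\sim\kappa Tu,\qquad \mathcal S(T,\delta,\mathcal F)\sim\kappa u, \tag{1.3}$$
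with the same explicit $\kappa$, for every Matérn ball (Theorem 3.1) and for the Lipschitz ball on $[0,1]$ (Theorem 3.2). For these classes this answers (I), and it answers (II) in the negative. The second equivalence also holds for all Hölder balls of order $\nu\le1$.

The difficulty lies in the upper bound. A bump can hide in about $h^{-d}$ places, and a union bound over them would replace $\lambda$ by a quantity of order $\lambda+\log(1/h)$. Moreover, neighbouring locations must share their observations optimally, so one cannot simply discretise into separate arms. The generic result of Section 4 deals with both points. Consequences, limitations and earlier work are discussed in Section 5. The proofs are in Section 6 and the Appendix.

## 2. A generic lower bound

For $\varepsilon>0$, define the inverse modulus of continuity
$$\Omega(\varepsilon)=\inf\big\{\|\psi\|_{L^2(\mathbb R^d)}:\ \psi(0)=\varepsilon,\ \ \psi(\cdot-z)|_{\mathcal X}\in\mathcal F\text{ for all }z\in\mathcal X\big\}.$$
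Write $\operatorname{Ent}(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$.

**Theorem 2.1.** *Let $0<\eta<1$ and assume that $\beta=\Omega(\varepsilon)^2/(\eta\varepsilon)^2<1/2$. For every strategy, both $\sup_{f\in\mathcal F}P_f(R_T\ge(1-\eta)T\varepsilon)$ and $\sup_{f\in\mathcal F}P_f(r_T\ge(1-\eta)\varepsilon)$ are at least*
$$\exp\Big\{-\frac1{1-\beta}\Big(\frac{T\,\Omega(\varepsilon)^2}{2\sigma^2}+\operatorname{Ent}(\beta)\Big)\Big\}. \tag{2.1}$$
*In particular, suppose that*
$$\limsup_{v\to0}\ \Omega(\kappa'u)^2/v<1\qquad\text{for every }0<\kappa'<\kappa. \tag{2.2}$$
*Then $\liminf\mathcal R/(Tu)\ge\kappa$ and $\liminf\mathcal S/u\ge\kappa$ as $v\to0$ with $\delta$ bounded away from one.*

The proof is given in Section 6.1.

## 3. Exact constants over Matérn and Hölder balls

### 3.1. Matérn balls

Let $\nu>0$ and $s=\nu+d/2$. A Matérn kernel has Fourier transform $c(\alpha^2+|\omega|^2)^{-s}$ with $c,\alpha>0$, under the convention $\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$. The kernel with unit variance and length scale $l$ corresponds to
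$$\alpha=\sqrt{2\nu}/l,\qquad c=2^d\pi^{d/2}\alpha^{2\nu}\,\Gamma(s)/\Gamma(\nu).$$
The ball $\mathcal M(\nu,B)$ of its reproducing kernel Hilbert space consists of the restrictions to $\mathcal X$ of the functions on $\mathbb R^d$ with
$$(2\pi)^{-d}\int(\alpha^2+|\omega|^2)^s|\hat f(\omega)|^2d\omega\le cB^2.$$
Let $V_d$ be the volume of the Euclidean unit ball, and set
$$\vartheta=\frac d{2\nu+d},\qquad I=\frac{V_d}{(2\pi)^d}\,\frac{\pi\vartheta}{\sin\pi\vartheta},\qquad \kappa_{\mathcal M}=\Big(\frac{I\,(cB^2)^\vartheta}{\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}}\Big)^{1/2}. \tag{3.1}$$

**Theorem 3.1.** *For all $\nu,B>0$ and $d\ge1$, under (1.2),*
$$\frac1T\,\mathcal R\big(T,\delta,\mathcal M(\nu,B)\big)\ \sim\ \mathcal S\big(T,\delta,\mathcal M(\nu,B)\big)\ \sim\ \kappa_{\mathcal M}\Big(\frac{2\sigma^2\log(1/\delta)}T\Big)^{\nu/(2\nu+d)}.$$

For example, the kernel $e^{-|x-y|/l}$ on $[0,1]$ gives $\mathcal R\sim(4B^2\sigma^2T^3\log(1/\delta)/l)^{1/4}$.

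### 3.2. Hölder and Lipschitz balls

Let $0<\nu\le1$, and let $\|\cdot\|$ be a norm on $\mathbb R^d$ whose unit ball has volume $V$. For $d=1$ we take the absolute value. Define
$$\mathcal H(\nu,B)=\{f:\ |f|\le1,\ |f(x)-f(y)|\le B\|x-y\|^\nu\text{ on }\mathcal X\}$$
and
$$\kappa_{\mathcal H}=\Big(\frac{(d+\nu)(d+2\nu)B^{d/\nu}}{2\nu^2V}\Big)^{\nu/(2\nu+d)}. \tag{3.2}$$

**Theorem 3.2.** *For all $0<\nu\le1$, $B>0$ and $d\ge1$, under (1.2),*
$$\mathcal S\big(T,\delta,\mathcal H(\nu,B)\big)\sim\kappa_{\mathcal H}\Big(\frac{2\sigma^2\log(1/\delta)}T\Big)^{\nu/(2\nu+d)}.$$
*If $d=\nu=1$, then also*
$$\mathcal R\big(T,\delta,\mathcal H(1,B)\big)\sim\big(3B\sigma^2T^2\log(1/\delta)\big)^{1/3}.$$

**Remark 1.** For $d=1$ and $\delta=T^{-1/(2\nu+1)}$, the quantity $\kappa_{\mathcal H}u$ is Korostelev's exact risk for sup-norm estimation on a regular design [17]. There, this value of $\delta$ is imposed by the number of locations. In Theorem 3.2, $\delta$ may tend to zero arbitrarily slowly.

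Both theorems follow from Theorem 2.1 and the results of the next section.

## 4. A generic upper bound

Cubes are closed and parallel to the axes, $|Q|$ denotes volume, and $\operatorname{osc}$ stands for maximum minus minimum.

**Definition 1.** A uniformly bounded class $\mathcal F$ is *$\nu$-regular of degree $q\ge0$* if the following hold.

(i) There is a constant $C$ such that, on every cube $Q\subset\mathcal X$ of side $H$, every $f\in\mathcal F$ is uniformly within $CH^\nu$ of a polynomial of degree at most $q$.

(ii) If $q\ge1$, then for all $G,\tau>0$ the total volume of the dyadic cubes $Q$ of side $H$ satisfying
$$\max_Qf\ge f^*-GH^\nu\qquad\text{and}\qquad\operatorname{osc}_Qf>\tau H^\nu$$
tends to zero as $H\to0$, uniformly in $f\in\mathcal F$.

Condition (ii) says that $f$ is almost constant on most nearly optimal cubes. In the next definition $h>0$ is arbitrary, and $u,v$ are tied to it by (1.1).

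**Definition 2.** For $\rho\ge1$, a *$\rho$-configuration* $(Q,\Gamma,g)$ consists of

- a cube $Q\subset\mathcal X$ of side at least $\rho h$;
- the set $\Gamma$ of centres of a partition of $Q$ into congruent cubes of side at most $h/\rho$;
- a function $g:\Gamma\to\mathbb R$, required to satisfy $\operatorname{osc}g\le u/\rho$ if $q\ge1$.

We write $Q^\circ$ for the set of points of $Q$ at distance more than $\rho h$ from its boundary, and $\mu_Q$ for the uniform measure on $\Gamma$ of mass $|Q|$. The $L^2(\mu)$ norm is denoted by $\|\cdot\|_\mu$. The function $g$ will be a pilot estimate of $f$.

Given $\kappa>0$, we consider two hypotheses. Each requires that for every $\eta>0$ there exist $a,b>0$ with $a+2b\le\kappa+\eta$, and $\rho\ge1$, such that the stated property holds for all $h$ and all $\rho$-configurations.

**(H1)** For all $f\in\mathcal F$ and $z\in Q^\circ$,
$$f(z)\le\max g+au+2bu\,\|f-g\|_{\mu_Q}/\sqrt v. \tag{4.1}$$

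**(H2)** For every $\ell>\max g+au$, there is a nonnegative measure $\mu$ on $\Gamma$ such that
$$\int(\ell-g-au)\,d\mu\le bu|Q| \tag{4.2}$$
and, for all $f\in\mathcal F$ and $z\in Q^\circ$,
$$f(z)\le\ell+bu\,\|f-g\|_\mu^2/v. \tag{4.3}$$

Inequality (4.2) limits the cost of the design $\mu$. Inequality (4.3) says that this design detects values of $f$ above the level $\ell$. Both properties are preserved when $\rho$ is increased.

**Theorem 4.1.** *Let $\mathcal F$ be $\nu$-regular and assume (1.2). Under* (H1), *$\limsup\mathcal S/u\le\kappa$. Under* (H2), *$\limsup\mathcal R/(Tu)\le\kappa$.*

**Proposition 1.** *The class $\mathcal M(\nu,B)$ is $\nu$-regular of degree $\lceil s\rceil$. It satisfies (2.2),* (H1) *and* (H2) *with $\kappa=\kappa_{\mathcal M}$.*

**Proposition 2.** *The class $\mathcal H(\nu,B)$ is $\nu$-regular of degree $0$. It satisfies (2.2) and* (H1) *with $\kappa=\kappa_{\mathcal H}$. If $d=\nu=1$, it also satisfies* (H2) *with $\kappa=\kappa_{\mathcal H}=(3B/2)^{1/3}$.*

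Theorem 4.1 is proved in Sections 6.2–6.6, and the propositions in the Appendix. The strategy sets aside a small part of $\mathcal X$, including the places where the data contradict the pilot. That part is explored by a tree search whose constants are poor, but whose cost is negligible because the volume is small. The rest is explored with the design given by (H1) or (H2). A sharp deviation bound is then needed on a single cube, the one containing a maximiser of $f$.

## 5. Further results and discussion

### 5.1. Sample complexity and fixed confidence

Let $T^*(\varepsilon,\delta)$ be the smallest budget for which some strategy has $P_f(r_T>\varepsilon)\le\delta$ throughout the class. Since $\mathcal S$ is nonincreasing in $T$, Theorems 3.1 and 3.2 give
$$T^*(\varepsilon,\delta)\sim2\sigma^2(\kappa/\varepsilon)^{2+d/\nu}\log(1/\delta) \tag{5.1}$$
as $\varepsilon,\delta\to0$, with no constraint on their relative speed.

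The sequence in (1.2) is arbitrary. Hence, for each $\eta>0$, the equivalences hold up to a factor $1\pm\eta$ as soon as $\delta$ and $v$ lie below fixed thresholds. Combined with monotonicity in $\delta$ and Theorem 2.1, this shows that for every fixed $\delta\in(0,1)$ and every $\nu>0$, the Matérn regret $\mathcal R$ is of exact order $T^{(\nu+d)/(2\nu+d)}$.

### 5.2. Limitations

We do not identify the constant for fixed $\delta$ or for the expected regret. For the cumulative regret over Hölder balls other than $d=\nu=1$, we only prove the lower bound in (1.3). Our strategies use the knowledge of $\mathcal F$, $\sigma$, $T$ and $\delta$, and they are not tuned for moderate sample sizes.

### 5.3. Relation to other works

**Rates.** For Matérn kernels, Scarlett, Bogunovic and Cevher [25] proved a lower bound of order $T^{(\nu+d)/(2\nu+d)}$. Cai and Scarlett [8] added the factor $\log(1/\delta)^{\nu/(2\nu+d)}$, with an unspecified constant. Upper bounds with the same power of $T$ and additional logarithms follow from [18, 24, 28]. Ma and Scarlett [20] obtain the order of the expected regret for $\nu<2$, and leave a factor $\sqrt{\log T}$ for $\nu\ge2$. Theorem 3.1 shows that the joint dependence on $T$ and $\delta$ in [8] is attained for every $\nu$, and identifies the constant.

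For Lipschitz functions, Kleinberg [15] found the rate $T^{2/3}$ up to a logarithm, and nonmatching explicit constants appear in [7]. In expectation, the logarithm is removed by running the MOSS strategy [3] on a grid. Paquier et al. [21] state a lower bound with an extra logarithmic factor for sequential designs over Hölder balls. For $\nu\le1$ that statement is at odds with the MOSS bound, and we do not use it.

**Constants.** The closest results concern simple regret. For finitely many arms, Hassidim, Kupfer and Singer [13] obtain a leading constant that is optimal among elimination algorithms, and show that the union bound over arms can be avoided at no first-order cost. Zhao [29] determines the exact complexity of certified optimisation of a given Lipschitz function as $\delta\to0$. When the accuracy then tends to zero, the factor $(d+1)(d+2)/2^d$ appears for constant functions and for functions that are smooth near their maximisers. This is the factor in (5.1) for $\nu=1$ and the supremum norm. Our statement in that case differs in having a fixed budget, uniformity over the ball and no ordering of the limits. We know of no earlier exact minimax constant for Matérn balls, or for the cumulative regret of Lipschitz bandits.

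**Techniques.** Moduli of continuity were linked to minimax estimation by Donoho and Liu [10], and to exact sup-norm constants by Donoho [9]. A change of measure that puts the squared inverse modulus in the exponent of a tail bound is used for posterior distributions by Hoffmann, Rousseau and Schmidt-Hieber [14, Theorem 2.1]. Our Theorem 2.1 combines this form of bound with the averaging over bumps of [8, 25]. The extremal problem behind $\kappa_{\mathcal M}$ is classical [16, 27].

The tree search uses optimism as in [6], local polynomials as in [19], and barycentric spanners [4]. Hypothesis (H2) is a local relative of the decision–estimation coefficient [12]. We verify it for Matérn balls by inverse gap weighting [1]. For Lipschitz balls we use duality and a probability matching step as in [23].

## 6. Proofs

### 6.1. Proof of Theorem 2.1

Take $\psi$ as in the definition of $\Omega(\varepsilon)$, with $\beta'=\|\psi\|_2^2/(\eta\varepsilon)^2<1/2$, and let $Z$ be uniform on $\mathcal X$. Let $\mathbb P_1$ be the joint law of $Z$, the data and $\widehat X$ when $f=\psi(\cdot-Z)$. Let $\mathbb P_0$ be the corresponding law when $f=0$.

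Under $\mathbb P_0$, $Z$ is independent of everything else. Thus $\mathbb E_0\psi(X_t-Z)^2\le\|\psi\|_2^2$, and by the chain rule
$$\mathrm{KL}(\mathbb P_0,\mathbb P_1)\le T\|\psi\|_2^2/(2\sigma^2).$$
By Markov's inequality, the event $E=\{T^{-1}\sum_t\psi(X_t-Z)^2\le\eta^2\varepsilon^2\}$ has $\mathbb P_0(E)\ge1-\beta'$. Under $\mathbb P_1$ we have $f^*\ge\varepsilon$, so $R_T\ge(1-\eta)T\varepsilon$ on $E$. The data processing inequality gives
$$\mathrm{KL}(\mathbb P_0,\mathbb P_1)\ge(1-\beta')\log\frac1{\mathbb P_1(E)}-\operatorname{Ent}(\beta').$$
Letting $\|\psi\|_2\to\Omega(\varepsilon)$ proves (2.1) for $R_T$. For $r_T$, take $E=\{\psi(\widehat X-Z)^2\le\eta^2\varepsilon^2\}$.

Under (2.2), choose $\varepsilon=\kappa'u$. Then $\beta=O(h^d)\to0$, and (2.1) eventually exceeds $\exp(-Tv/(2\sigma^2))=\delta$. Finally let $\eta\to0$ and $\kappa'\to\kappa$. ∎

### 6.2. Proof of Theorem 4.1: conventions

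Constants $C,C_0,C_1,\dots$ depend only on $\mathcal F$, $\sigma$ and $\kappa$. Fix a small $\eta>0$, and take $a,b,\rho$ from the hypothesis in force. Choose an integer $k$ with $2^{-k}+2^{-k\nu}\le\eta$. Then choose $L\ge\max(\rho,2^k,1/\eta)$ large, and $\tau\le\eta L^{-\nu}$ small with $1/\tau$ an integer, so that
$$\theta:=2\tau+2d(\rho+2^k)/L\qquad\text{satisfies}\qquad\theta(k+1)^22^{k(2\nu+d)}\le\eta. \tag{6.1}$$

These parameters stay fixed in the limit (1.2). The terms $o(\cdot)$ and $O(\cdot)$ may depend on them, but are deterministic and uniform in $f$. An event is *likely* if its probability is $1-o(\delta)$, uniformly in $f$. By Markov's inequality, a nonnegative variable with mean $O(\delta^2)$ is likely to be at most $\delta^{1/2}$.

A dyadic cube has level $j$ if its side is $2^{-j}$. Define $j_0$, $J$ and $M$ by
$$2^{-j_0}\le h<2^{1-j_0},\qquad Lh\le2^{-J}<2Lh,\qquad M=2^{Jd}.$$
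Then $J\le j_0-k$ and $M\to\infty$. Also $Mv\asymp u^2$, which implies $M=o(T)$. Fix a maximiser $x^*$ of $f$ and a nested sequence of dyadic cubes containing it. Let $Q^*$ be the one of level $J$.

The Chernoff bound $P(\chi_r^2>x)\le(1-2t)^{-r/2}e^{-tx}$, with $t=1/4$ and $t=1/(2+2\eta)$, gives
$$P(\chi^2_r>2r+8\lambda)\le\delta^2\ \text{ for all }r,\qquad P\big(\chi_r^2>2(1+\eta)^2\lambda\big)=o(\delta)\ \text{ for fixed }r. \tag{6.2}$$
All selections below are made measurably. Whenever an instruction cannot be carried out, the strategy acts arbitrarily.

### 6.3. An optimistic tree search

Let $D$ be the dimension of the space of polynomials of degree at most $q$. Put $w_j=C_02^{-j\nu}$. Here $C_0$ is so large that $\operatorname{osc}_{\mathcal X}f\le w_0$ and that the error in Definition 1(i) is at most $w_j/(2D+2)$ on cubes of level $j$. Let
$$n_j=D\big\lceil C_1(\lambda+|j-j_0|)/w_j^2\big\rceil.$$
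For $\lambda\ge1$ we have $n_{j+1}\le Cn_j$ and, writing $i=j-j_0$,
$$2^{jd}n_j\le C(1+|i|)2^{i(2\nu+d)}T,\qquad w_j\le C2^{-i\nu}u. \tag{6.3}$$

A *node* of level $j$ consists of a dyadic cube $Q$ of level $j$, a nonempty compact set $S\subset Q$, and a label $U\in\mathbb R\cup\{+\infty\}$. There exist points $x_1,\dots,x_D\in S$ and polynomials $\varphi_i$ with $|\varphi_i|\le1$ on $S$, such that $P=\sum_iP(x_i)\varphi_i$ on $S$ for every polynomial $P$ of degree at most $q$. To see this, take a basis of the restrictions of these polynomials to $S$, choose points maximising the absolute determinant of evaluations, and apply Cramer's rule. Any superfluous $\varphi_i$ is set to zero.

To *expand* the node, observe each $x_i$ afresh $n_j/D$ times, with average $\bar Y_i$, and put
$$\tilde f=\sum_i\bar Y_i\varphi_i,\qquad e=\Big(\sum_i|\bar Y_i-f(x_i)|-w_j/2\Big)_+.$$
Then $|\tilde f-f|\le w_j+e$ on $S$. We call $e$ the *excess* of the node, and we call the node *accurate* if $e=0$. For $C_1$ large, Gaussian tail bounds give, conditionally on the past,
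$$P(e>0)\le\delta^22^{-|j-j_0|},\qquad E[e]\le\delta^2w_j. \tag{6.4}$$

The expansion creates one child for each dyadic subcube $Q'\subset Q$ of level $j+1$ that meets $S$. Its set and label are
$$S'=\Big\{x\in S\cap Q':\ \tilde f(x)\ge\max_{S\cap Q'}\tilde f-3w_j\Big\},\qquad U'=\max_{S\cap Q'}\tilde f+2w_j.$$
It follows directly that
$$U'-6w_j-e\le f\le U'-w_j+e\qquad\text{on }S', \tag{6.5}$$
$$\Big\{x\in S\cap Q':\ f(x)\ge\max_{S\cap Q'}f-w_j\Big\}\subset S'\qquad\text{if }e=0. \tag{6.6}$$
If $q=0$, then $\tilde f$ is constant and $S'=S\cap Q'$.

A *search* maintains a pool of nodes, starting from *roots* with label $+\infty$. It repeatedly selects a node with the largest label, expands it, and then replaces it by its children. Between expansions, further roots may be added and other observations may be taken. An expansion is interrupted only when the budget runs out. In our searches, each cube belongs to at most two nodes.

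**Lemma 1.** *Consider a search using at most $n\le T$ observations, with $n$ deterministic.*

(i) *Let $x$ maximise $f$ over the set of a root, and be determined when that root is added. With probability at least $1-3\delta^2$, the pool contains from then on either that root, or a descendant of some level $j$ whose set contains $x$ and whose label is at least $f(x)+w_{j-1}$. These descendants may be taken along any prescribed nested sequence of cubes containing $x$.*

(ii) *The number $Z$ of observations spent on children of inaccurate nodes satisfies $E[Z]\le C\delta^2n$.*

(iii) *Let $Z'$ be the sum, over all observations at non-root nodes, of the excess of the parent. Then $E[Z']\le C\delta^2Tu$.*

*Proof.* Follow the descendants along the nested cubes. By (6.4), all their expansions are accurate with probability at least $1-3\delta^2$. Then (6.5) and (6.6) give (i).

The children of a node of level $j$ receive at most $2^dn_{j+1}\le Cn_j$ observations. Whether an expansion will be completed is known when it starts. So (6.4) gives $E[Z]\le C\delta^2E[\sum n_j]$ and $E[Z']\le C\delta^2E[\sum n_jw_j]$, where the sums run over completed expansions. The first sum is at most $n$. By (6.3), the second is at most $2\sum_{j\le j_0}2^{jd}n_jw_j+Tw_{j_0}\le CTu$. ∎

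We shall often use the following consequence of (6.5). If a non-root node of level $j$ has label at least $f^*$, then each observation at that node has regret at most $6w_{j-1}$ plus the excess of its parent.

### 6.4. Screening and pilot estimation

These two steps are common to both parts of Theorem 4.1.

**Screening.** Let $i_1$ be the smallest integer with $2^{i_1\nu}>6$. Run a search from the single root $Q=S=\mathcal X$, with budget
$$T_1=2\sum_{j\le J+i_1}2^{jd}n_j.$$
By (6.3), $T_1\le C(1+\log L)L^{-2\nu-d}T\le C\eta T$. The nodes $(Q,S_Q)$ of level $J$ created by this search are called *blocks*. Put $\Delta_Q=\max_{S_Q}(f^*-f)$.

**Lemma 2.** *It is likely that all of the following hold.*

(a) *The screening has regret at most $C\eta Tu$.*

(b) *$Q^*$ is a block and $x^*\in S_{Q^*}$.*

(c) *$\Delta_Q\le Cw_J+e_Q$ for every block, where $e_Q\ge0$ and $\sum_Qe_Q=o(Mu)$.*

(d) *If $q=0$, every block has $S_Q=Q$. If $q\ge1$, all but $o(M)$ blocks have $S_Q=Q$ and $\operatorname{osc}_Qf\le u/(2\rho)$.*

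*Proof.* We work on the event of Lemma 1(i) for $x^*$, on which every selected label is at least $f^*$.

(a) The regret is at most
$$C\Big(\sum_{j\le J}2^{jd}n_jw_j+T_1w_J\Big)+Z'\le C(1+\log L)L^{-\nu-d}\,Tu+Z'.$$
Now use $\nu+d>1$, $L\ge1/\eta$ and Lemma 1(iii).

(b) If (b) fails, the node following $x^*$ never reaches level $J$. Every selected label is then at least $f^*+w_J$. By (6.5), a node of level larger than $J+i_1$ with an accurate parent has label at most $f^*+6w_{J+i_1}<f^*+w_J$. The levels up to $J+i_1$ absorb at most $T_1/2$ observations. Hence $Z\ge T_1/2$, which has probability $O(\delta^2)$.

(c) The parent of a block was selected. So $\Delta_Q\le6w_{J-2}+e_Q$, where $e_Q$ is the excess of the grandparent. By (6.4), $E[\sum_Qe_Q]\le M\delta^2w_{J-2}$.

(d) Only $q\ge1$ needs a proof. The expected total volume of the inaccurate nodes is at most $3\delta^2$. It is therefore likely that only $o(M)$ blocks have an inaccurate ancestor. Discard them.

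Fix $i_2\ge2$ with $w_{J-i_2}\ge7w_{J-2}$. For a remaining block $Q$, its ancestor cube $Q^+$ of level $J-i_2$ satisfies $\max_{Q^+}f\ge f^*-6w_{J-2}$. By Definition 1(ii), after discarding $o(M)$ further blocks,
$$\operatorname{osc}_{Q^+}f\le\min\big(w_J,\,u/(2\rho)\big).$$
Let $y\in Q$. For $j\le J-i_2$ we have $f(y)\ge f^*-7w_{J-2}\ge f^*-w_j$. For $J-i_2<j<J$ we have $f(y)\ge\max_{Q^+}f-w_j$. By (6.6), $y$ is retained at every level, so $S_Q=Q$. ∎

**Pilot.** Let $N=\lceil2L\rho\rceil$. In each block with $S_Q=Q$, let $\Gamma_Q$ be the set of centres of the partition into $N^d$ congruent cubes. Observe each point of $\Gamma_Q$ afresh $n'=\lceil\tau T/(MN^d)\rceil$ times, and call the averages $g$.

For large $T$, each block receives at most $2\tau T/M$ observations. Since $w_J\le CL^\nu u$ and $\tau\le\eta L^{-\nu}$, Lemma 2(c) bounds the regret of this step by $C\eta Tu$. Put $\zeta_Q=\max_{\Gamma_Q}|g-f|$. By (6.2), it is likely that
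$$\sum_Q\zeta_Q^2\le\frac{\sigma^2(2MN^d+8\lambda)}{n'}=O\Big(u^2\Big(\frac M\lambda+1\Big)\Big)=o(Mu^2). \tag{6.7}$$

A block is *usable* if $S_Q=Q$ and $(Q,\Gamma_Q,g)$ is a $\rho$-configuration. By Lemma 2(d) and (6.7), all but $o(M)$ blocks are usable. The $\lceil\tau M\rceil$ usable blocks with the largest values of $\max_{\Gamma_Q}g$ are the *top* blocks. If there are fewer usable blocks, all of them are top blocks. Let $\ell_0$ be the smallest value of $\max_{\Gamma_Q}g$ among the top blocks. The other usable blocks are *ordinary*, and $g\le\ell_0$ on them.

**Roots of the second search.** We *flag* every block that is not ordinary. A new search is started with the root $(Q,S_Q)$ for each flagged block, and the root $(Q,Q\setminus Q^\circ)$ for each ordinary block. An ordinary block may be flagged later, in which case the root $(Q,Q)$ is added.

Suppose that at most $2\tau M$ blocks are ever flagged. At a level $j\ge j_0-k$, cubes have side at most $2^kh$, so this search has at most $\theta2^{jd}$ nodes of level $j$. At any lower level it has at most $2\cdot2^{jd}$ nodes. By (6.1) and (6.3),
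$$\#\{\text{observations at levels }j\le j_0+k\}\le C_2\eta T,\qquad\sum_{\text{observations}}w_j\le C\eta Tu. \tag{6.8}$$
In the last sum, the levels above $j_0+k$ contribute at most $Tw_{j_0+k}\le C\eta Tu$.

### 6.5. Proof of Theorem 4.1 under (H2)

If there is no ordinary block, the strategy runs the second search until time $T$, and only the analysis of that search below is needed. Assume now that there is one.

**The design.** For $i\ge1$, let $\ell_i=\ell_0+(a+i\eta)u$. Let $\mu^{(i)}$ be the sum, over the ordinary blocks, of the measures given by (H2) at level $\ell_i$. By (4.2), each block has mass at most $b/(i\eta M)$. So there is a smallest $i$ for which $\mu^{(i)}$ has total mass at most one. Put $\ell=\ell_i$, and define a probability measure $p$ as follows.

- If $i\ge2$, then $p$ is the convex combination of $\mu^{(i-1)}$ and $\mu^{(i)}$ that has mass one.
- If $i=1$, then $p$ is $\mu^{(1)}$ with the missing mass shared equally among the top blocks, at a maximiser of $g$ in each. At these points $\ell-g\le(a+\eta)u$.

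In both cases every block has mass $O(1/M)$, and (4.2) gives $\int(\ell-g)\,dp\le(a+b+\eta)u$. By (6.7) and Lemma 2(c),
$$\int(\ell-f)\,dp\le(a+b+\eta+o(1))u,\qquad\int(f^*-f)\,dp\le CL^\nu u. \tag{6.9}$$
Let $\|\cdot\|_{p,Q}$ be the $L^2$ norm for the restriction of $p$ to $\Gamma_Q$. Since (4.3) is linear in $\mu$, every ordinary block satisfies
$$f(z)\le\ell+bu\|f-g\|_{p,Q}^2/v\qquad\text{for }z\in Q^\circ. \tag{6.10}$$

**The strategy.** An *epoch* consists in observing each grid point $x$ afresh $\lceil\tau Tp(x)\rceil$ times. Let $\bar Y_m$ denote the averages over the first $m$ epochs. After epoch $m$, flag each ordinary block, not yet flagged, for which $\|\bar Y_m-g\|_{p,Q}>\eta\sqrt v$. Put
$$W_0=+\infty,\qquad W_m=\ell+\frac{(1+2\eta)^2bu}{m\tau}\quad(m\ge1).$$
Until time $T$, repeat the following step, where $m$ is the number of completed epochs. If $W_m$ is at least the largest label in the pool, run an epoch. Otherwise, perform one expansion of the second search. At most $1/\tau$ epochs can be started.

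**Few blocks are flagged.** For the analysis, generate in advance the noise of all $1/\tau$ epochs, independently of the noise used by the search. Condition on the screening and the pilot. Then $m\tau T\|\bar Y_m-f\|_{p,Q}^2/\sigma^2$ is bounded by a chi-square variable with at most $N^d$ degrees of freedom, and these variables are independent across blocks. By (6.2), it is likely that for all $m\le1/\tau$,
$$\sum_Q\|\bar Y_m-f\|^2_{p,Q}=o(Mv),\qquad\|\bar Y_m-f\|_{p,Q^*}\le(1+\eta)\sqrt{\frac v{m\tau}}. \tag{6.11}$$
Moreover, (6.7) gives $\sum_Q\|f-g\|^2_{p,Q}=o(u^2)=o(Mv)$. So the epochs flag $o(M)$ blocks. At most $2\tau M$ blocks are flagged in total, and (6.8) holds.

**Every decision is optimistic.** Apply Lemma 1(i) to $x^*$ and to those roots with cube $Q^*$ whose set contains $x^*$. There are at most two of them. It is likely that, once such a root has been added, the largest label is always at least $f^*$.

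As long as no such root has been added, $Q^*$ is ordinary and unflagged, and $x^*\in(Q^*)^\circ$. If $m\ge1$, then (6.11) gives
$$\|f-g\|_{p,Q^*}\le(1+2\eta)\sqrt{v/(m\tau)},$$
and (6.10) gives $f^*\le W_m$. The same inequality is trivial for $m=0$.

Consequently, every selected node has label at least $f^*$, and epoch $m+1$ is started only if $W_m\ge f^*$.

**The regret.** The roots of the second search cost at most $2n_J\sum_Q\Delta_Q\le C\eta Tu$, by Lemma 2(c) and (6.3). Its other nodes cost at most $C\eta Tu+Z'$ by (6.8). By Lemma 1(iii), it is likely that $Z'=o(Tu)$.

Suppose that exactly $m+1$ epochs are started. Rounding up the sample sizes costs at most $\tau^{-1}N^d\sum_Q\Delta_Q=O(Mu)=o(Tu)$. Apart from rounding, the last epoch costs at most $C\tau TL^\nu u\le C\eta Tu$ by (6.9). If $m\ge1$, then $f^*\le W_m$, so the first $m$ epochs cost at most
$$m\tau T\int(W_m-f)\,dp\le\big(a+b+\eta+o(1)+(1+2\eta)^2b\big)Tu.$$
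Adding the screening and the pilot, it is likely that $R_T\le(\kappa+C\eta)Tu$. The failure probability is $o(\delta)$, hence eventually less than $\delta$. Since $\eta$ is arbitrary, the claim follows. ∎

### 6.6. Proof of Theorem 4.1 under (H1)

After the pilot, observe each grid point $x$ of each ordinary block $Q$ afresh $\lceil(1-C_3\eta)T\mu_Q(x)\rceil$ times, with averages $\bar Y$. Flag the block if $\|\bar Y-g\|_{\mu_Q}>\eta\sqrt v$. Then run the second search with budget $n=\lceil2C_2\eta T\rceil$. For $C_3$ large enough, this uses at most $T$ observations in all. Recommend the location of an observation drawn uniformly among those that the second search took at levels above $j_0+k$.

As in (6.11), it is likely that at most $2\tau M$ blocks are flagged and that, if $Q^*$ is ordinary and unflagged,
$$\|f-g\|_{\mu_{Q^*}}\le(1+C\eta)\sqrt v. \tag{6.12}$$
By (6.8), the draw is then among at least $n/2$ observations. By Lemma 1(ii), it is likely that the observation drawn belongs to a node with an accurate parent.

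Let $x^\dagger$ maximise $f$ over the union of the sets of the roots. By Lemma 1(i), it is likely that all selected labels are at least $f(x^\dagger)$. Then (6.5) gives
$$f(\widehat X)\ge f(x^\dagger)-6w_{j_0+k}\ge f(x^\dagger)-C\eta u.$$

If $x^*$ lies in the set of a root, then $f(x^\dagger)=f^*$. Otherwise $Q^*$ is ordinary and unflagged, and $x^*\in(Q^*)^\circ$. In that case (4.1) and (6.12) give $f^*\le\ell_0+(\kappa+C\eta)u$. There are then $\lceil\tau M\rceil$ top blocks, and by (6.7) one of them has $\zeta_Q=o(u)$. Hence $f(x^\dagger)\ge\ell_0-o(u)$.

In both cases $r_T\le(\kappa+C\eta)u$ on a likely event, which completes the proof. ∎

## Appendix: Additional proofs

### A.1. Proof of Proposition 1

Write $\kappa=\kappa_{\mathcal M}$, $A=B\sqrt c$ and $|F|_s^2=(2\pi)^{-d}\int|\omega|^{2s}|\hat F|^2$. Every $f\in\mathcal M(\nu,B)$ extends to a function in $H^s(\mathbb R^d)$ with $|f|_s\le A$. The class is uniformly bounded because $s>d/2$.

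Let $|F|_{s,Q}$ be the Sobolev seminorm of order $s$ on $Q$, in Slobodeckij's form when $s$ is not an integer, normalised so that $|F|_{s,\mathbb R^d}=|F|_s$. We use three standard facts about a cube $Q$ of side $H$ and polynomials $P$ of degree at most $q=\lceil s\rceil$.

1. One has $\inf_P\|F-P\|_{H^s(Q)}\le C_Q|F|_{s,Q}$ [11], and $H^s(Q)$ embeds compactly in $C(Q)$. By scaling, $\inf_P\sup_Q|F-P|\le CH^\nu|F|_{s,Q}$.
2. Markov's inequality: $\sup_Q|\nabla P|\le CH^{-1}\sup_Q|P|$.
3. The Remez inequality [5]: if $E\subset Q$ and $|E|\ge\gamma|Q|$, then $\sup_Q|P|\le C_\gamma\sup_E|P|$.

**Regularity.** The first fact gives Definition 1(i). For (ii), fix $G>0$ and $\tau,\gamma\in(0,1)$. Let $n$ be a large power of two, and consider the dyadic cubes $Q'$ of side $nH$. Since $\sum_{Q'}|f|_{s,Q'}^2\le A^2$, all of them except a number bounded independently of $H$ and $f$ admit a polynomial $P$ with
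$$\sup_{Q'}|f^*-f-P|\le\tau H^\nu/4.$$

Take such a cube $Q'$ and put $m=\sup_{Q'}|P|$. On each dyadic subcube $Q$ of side $H$, we have $\operatorname{osc}_QP\le Cm/n$. Suppose that a fraction at least $\gamma$ of these subcubes satisfy $\max_Qf\ge f^*-GH^\nu$. On their union, $|P|\le(G+1)H^\nu+Cm/n$. Therefore
$$m\le C_\gamma\big((G+1)H^\nu+Cm/n\big).$$
For $n$ large in terms of $G,\tau,\gamma$, this implies $Cm/n\le\tau H^\nu/2$. Then $\operatorname{osc}_Qf\le\tau H^\nu$ for every subcube $Q$ of $Q'$. The volume in Definition 1(ii) is thus at most $\gamma+o(1)$, and $\gamma$ is arbitrary.

**The modulus.** Polar coordinates show that $I=(2\pi)^{-d}\int(1+|\omega|^{2s})^{-1}d\omega$. By the Cauchy–Schwarz inequality,
$$F(0)^2\le I\big(\|F\|_2^2+|F|_s^2\big),$$
with equality when $\hat F=(1+|\omega|^{2s})^{-1}$. Applying this to $F(t\,\cdot)$ and minimising over $t>0$ gives, for $F\in H^s(\mathbb R^d)$,
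$$F(0)\le\kappa\,(|F|_s/A)^\vartheta\,\|F\|_2^{1-\vartheta}\le\vartheta\kappa|F|_s/A+(1-\vartheta)\kappa\|F\|_2. \tag{A.1}$$

The first inequality is an equality for the function just mentioned, and for its dilates and positive multiples. One of these, say $\Phi$, has $\|\Phi\|_2=1$ and $|\Phi|_s=A$, and hence $\Phi(0)=\kappa$. For $\kappa'<\kappa$, put $\psi=(\kappa'/\kappa)\,u\,\Phi(\cdot/h)$. Then $\psi(0)=\kappa'u$ and $\|\psi\|_2^2=(\kappa'/\kappa)^2v$. Moreover,
$$\int\frac{(\alpha^2+|\omega|^2)^s}{(2\pi)^d}|\hat\psi|^2=\Big(\frac{\kappa'}\kappa\Big)^2\int\frac{(\alpha^2h^2+|\omega|^2)^s}{(2\pi)^d}|\hat\Phi|^2\ \longrightarrow\ \Big(\frac{\kappa'}\kappa\Big)^2cB^2.$$
So all translates of $\psi$ belong to the ball for small $h$, which proves (2.2).

**A local form of (A.1).** For a translate $\Lambda$ of $\Delta\mathbb Z^d$, let
$$\|F\|_{\Lambda,r}^2=\Delta^d\sum_{x\in\Lambda\cap(-r,r)^d}F(x)^2.$$
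We claim that for every $\eta>0$ there is $r\ge1$ such that
$$F(0)\le(\vartheta\kappa+\eta)|F|_s/A+\big((1-\vartheta)\kappa+\eta\big)\|F\|_{\Lambda,r} \tag{A.2}$$
whenever $\Delta\le1/r$ and $F$ is the sum of a constant and an element of $H^s(\mathbb R^d)$. The constant does not contribute to $|F|_s$.

Suppose not. Then for each $r=n$ there is a counterexample $(F_n,\Lambda_n)$, which we normalise by $F_n(0)=1$. Both $|F_n|_s$ and $\|F_n\|_{\Lambda_n,n}$ are bounded.

On a fixed cube $Q$, write $F_n$ as a polynomial plus a remainder that is bounded in $H^s(Q)$, hence uniformly bounded. The polynomials then have bounded discrete norms on $Q$. Since the mesh tends to zero and the degree is fixed, they form a bounded sequence. So $F_n$ is bounded in $H^s(Q)$.

Along a diagonal subsequence, $F_n$ converges to some $F$, weakly in $H^s$ and uniformly on every cube. Then $F(0)=1$ and $|F|_s\le\liminf|F_n|_s$. Convergence of Riemann sums gives $\|F\|_2\le\liminf\|F_n\|_{\Lambda_n,n}$. Hence $F\in H^s(\mathbb R^d)$ and
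$$(\vartheta\kappa+\eta)|F|_s/A+\big((1-\vartheta)\kappa+\eta\big)\|F\|_2\le1=F(0).$$
As $F\ne0$, this contradicts (A.1). The claim follows.

**Hypothesis (H1).** Take $\rho\ge r$, a $\rho$-configuration and $z\in Q^\circ$. Apply (A.2) to $F=u^{-1}(f(z+h\,\cdot)-\max g)$ and to the lattice that extends $(\Gamma-z)/h$. Here $|F|_s\le A$. Since $\operatorname{osc}g\le u/\rho$,
$$\|F\|_{\Lambda,r}\le\|f-g\|_{\mu_Q}/\sqrt v+(2r+1)^{d/2}/\rho.$$
For $\rho$ large, we obtain (4.1) with $a=\vartheta\kappa+2\eta$ and $2b=(1-\vartheta)\kappa+\eta$. As $\eta$ is arbitrary, (H1) holds.

**Hypothesis (H2).** Take $a,b,\rho$ from (H1), with $\rho\ge1/\eta$. For $\ell>\max g+(a+\eta)u$, set
$$\mu=t\mu_Q,\qquad t=\frac{bu}{\ell-\max g-au}.$$
Because $\operatorname{osc}g\le\eta u$, (4.2) holds with $a+\eta$ in place of $a$. Inserting $2y\le1/t+ty^2$ into (4.1), with $y=\|f-g\|_{\mu_Q}/\sqrt v$, gives (4.3). ∎

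### A.2. Proof of Proposition 2

Regularity of degree zero is immediate. Write $\kappa=\kappa_{\mathcal H}$.

**The modulus.** For $\varepsilon\le1$, all translates of $(\varepsilon-B\|x\|^\nu)_+$ belong to the class, and
$$\int(\varepsilon-B\|x\|^\nu)_+^2\,dx=\frac{2\nu^2V\varepsilon^{2+d/\nu}}{(d+\nu)(d+2\nu)B^{d/\nu}}=(\varepsilon/\kappa)^{2+d/\nu}.$$
Since $u^{2+d/\nu}=v$, this proves (2.2).

**Hypothesis (H1).** Let $\psi(y)=(\kappa-B\|y\|^\nu)_+$, so that $\int\psi^2=1$. Take $\rho$ so large that $\psi$ is supported in $[-\rho,\rho]^d$. For $z\in Q^\circ$ and $i=1,2$, put
$$m_i=h^{-d}\int\psi\big((x-z)/h\big)^i\,\mu_Q(dx).$$
If $y=(x-z)/h$ lies in the support of $\psi$, the Hölder condition reads $f(z)\le f(x)+u(\kappa-\psi(y))$. Averaging with weights $\psi(y)$ and using the Cauchy–Schwarz inequality,
$$f(z)\le\max g+u\Big(\kappa-\frac{m_2}{m_1}\Big)+u\,\frac{\sqrt{m_2}}{m_1}\,\frac{\|f-g\|_{\mu_Q}}{\sqrt v}.$$
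As $\rho\to\infty$, the Riemann sums $m_1$ and $m_2$ tend to $\int\psi$ and $1$, uniformly in the configuration and in $z$. Both coefficients have positive limits, and these limits sum to $\kappa$. This gives (H1).

**Hypothesis (H2) for $d=\nu=1$.** Here $u=h$ and $\kappa^3=3B/2$. Take $a=b=\kappa(1/3+\eta)$. Measure function values in units of $\kappa u$, and measure lengths and masses in units of $\kappa h/B$.

In these units $f$ is $1$-Lipschitz, and $\|f-g\|_\mu^2/v$ becomes $\frac32\|f-g\|_\mu^2$. We may write $Q=[0,H]$. By taking $\rho$ large, we can make $H$ as large as we wish and the mesh of $\Gamma$ at most $\eta$. Put $\ell'=\ell-\eta$ and
$$\gamma(x)=\ell'-g(x)-1/3>0.$$
It is enough to find $\mu\ge0$ on $\Gamma$ such that $\int\gamma\,d\mu\le(1/3+\eta)H$ and
$$y-\ell'\le\frac12\int\big(y-g(x)-|x-z|\big)_+^2\,\mu(dx)\qquad\text{for all }z\in\Gamma,\ y>\ell'. \tag{A.3}$$
Indeed, the first condition is (4.2). Taking $y=f(z)$ in (A.3), and using $f(x)\ge f(z)-|x-z|$, gives $f\le\ell'+\frac12\|f-g\|_\mu^2$ on $\Gamma$. Every point of $Q$ is within $\eta$ of $\Gamma$, so (4.3) follows.

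The measures satisfying the first condition form a compact set. It therefore suffices to treat finitely many constraints $(z_i,y_i)$ in (A.3). Minimising $\int\gamma\,d\mu$ under these constraints is a feasible linear programme, bounded below by zero. By duality, its value is the maximum of $\sum_i\pi_i(y_i-\ell')$ over all $\pi_i\ge0$ such that
$$\frac12\sum_i\pi_i\big(y_i-g(x)-|x-z_i|\big)_+^2\le\gamma(x)\qquad\text{for all }x\in\Gamma.$$

Put $t_i=y_i-g(z_i)>0$, so that $y_i-\ell'=t_i-1/3-\gamma(z_i)$. Multiply the constraint at $x=z_j$ by $\pi_j$ and sum over $j$. Symmetrising in $(i,j)$ and using the convexity of $x\mapsto x_+^2$, we obtain
$$\sum_i\pi_i(y_i-\ell')\le\sum_i\pi_i\Big(t_i-\frac13\Big)-\frac12\sum_{i,j}\pi_i\pi_j\Big(\frac{t_i+t_j}2-|z_i-z_j|\Big)_+^2. \tag{A.4}$$
The terms of the double sum are nonnegative. We may thus split the indices into groups and drop the terms that link different groups.

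*Indices with $t_i\le\sqrt H$.* Let $E_i$ be the interval with centre $z_i$ and length $t_i$. All these intervals lie in one interval $E$ of length $H+\sqrt H$, and
$$|E_i\cap E_j|\le\big((t_i+t_j)/2-|z_i-z_j|\big)_+.$$
Put $\Pi(x,x')=\sum_i\pi_i\mathbf 1\{x,x'\in E_i\}$ and $w(x,x')=(1-|x-x'|)_+$. Then
$$\frac12\sum_{i,j}\pi_i\pi_j|E_i\cap E_j|^2=\frac12\iint\Pi^2\ \ge\ \iint\Pi w-\frac12\iint_{E\times E}w^2.$$
Direct integration gives
$$\iint_{E_i\times E_i}w=t_i-\frac13+\frac{(1-t_i)_+^3}3\ge t_i-\frac13,\qquad\iint_{E\times E}w^2\le\frac23|E|.$$
This group therefore contributes at most $(H+\sqrt H)/3$ to the right-hand side of (A.4).

*Indices with $t_i>\sqrt H$.* Divide $[0,H]$ into $\lceil2\sqrt H\rceil$ intervals of length at most $\sqrt H/2$, and group the indices according to the interval containing $z_i$. Within a group,
$$\Big(\frac{t_i+t_j}2-|z_i-z_j|\Big)_+^2\ge\frac{(t_i+t_j)^2}{16}\ge\frac{t_it_j}4.$$
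With $m=\sum\pi_it_i$ over the group, its contribution is at most $m-m^2/8\le2$.

The value of the programme is thus at most $(H+\sqrt H)/3+2\lceil2\sqrt H\rceil$. This is less than $(1/3+\eta)H$ for $H$ large. Since $a+2b=\kappa(1+3\eta)$ and $\eta$ is arbitrary, (H2) holds. ∎
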